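\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MD}{\mathsf{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title[Entrywise positivity preservers: a short proof]
{A short proof of the finite-order characterization of entrywise
positivity preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

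\begin{abstract}
Let $I=(0,\rho)$ with $0<\rho\leq\infty$, and let $\E=x\frac{d}{dx}$.
Bouthat and Guillot proved that a function $f\in C^{2n-2}(I)$, applied
entrywise, preserves the positive semidefiniteness of $n\times n$ matrices
with entries in $I$ exactly when
\[
  f,f',\dots,f^{(n-1)}\geq0
  \qquad\text{and}\qquad
  \bigl[\E^{i+j}f\bigr]_{i,j=0}^{n-1}\succeq0
  \qquad\text{on }I.
\]
Their proof depends on Karlin's differential criterion for total positivity.
We give a short, self-contained proof in which that criterion is replaced by
one identity: $\det[f(u_iu_j)]$ is an integral, against a positive measure,
of mixed discriminants of the matrices $[\E^{i+j}f]$. By multilinearity, the
identity only has to be checked on monomials.

The proof also shows that, for $n\geq2$, the $n$ sign conditions can be
replaced by the boundedness of $f^{(n-2)}$ near $0$. In particular, a
polynomial is a preserver as soon as it is one on matrices of rank one.
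\end{abstract}

\maketitle

\section{Introduction}

Throughout, $I=(0,\rho)$ with $0<\rho\leq\infty$. We write $\PP_n(I)$ for the
$n\times n$ positive semidefinite matrices whose entries lie in $I$, and
$\PP_n^1(I)$ for those of rank one. The latter are the matrices $uu^\top$
with $0<u_i<\sqrt\rho$. A function $f:I\to\R$ acts entrywise by
$f[A]:=[f(a_{ij})]$, and we say that $f$ \emph{preserves} a set
$\mathcal S\subset\PP_n(I)$ if
\[
  f[A]\succeq0\qquad\text{for all }A\in\mathcal S.
\]
The problem is to describe the functions that preserve $\PP_n(I)$.

By the Schur product theorem \cite{Schur}, the entrywise product $A\circ B$
of positive semidefinite matrices is positive semidefinite. Convergent power
series with nonnegative coefficients are therefore preservers for every $n$.
The work of Schoenberg \cite{Schoenberg}, Rudin \cite{Rudin} and Vasudeva
\cite{Vasudeva} shows that nothing else works in all dimensions at once.

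For a single $n$ there are more preservers. Horn \cite{Horn}, following
Loewner, showed that a smooth one satisfies $f^{(k)}\geq0$ for $k\leq n-1$.
Vasudeva \cite{Vasudeva} settled the case $n=2$, and FitzGerald and Horn
\cite{FH} that of the powers $x^\alpha$. Belton, Guillot, Khare and Putinar
\cite{BGKP}, and then Khare and Tao \cite{KT}, found sharp bounds for a
negative coefficient in a sum of powers. The general problem was solved in
2026 by Bouthat and Guillot \cite{BG}. Our purpose is to give a simpler
proof of their theorem.

\subsection*{Main results}

As in \cite{BG}, put $\E:=x\frac{d}{dx}$ and call
\[
  \HH_n(f;x):=\bigl[\E^{i+j}f(x)\bigr]_{i,j=0}^{n-1}
\]
the \emph{Euler--Hankel matrix} of $f$. We write $\HH_n(f)\succeq0$ if this
matrix is positive semidefinite at every $x\in I$.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $f\in C^{2n-2}(I)$. The four statements below are
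equivalent.
\begin{enumerate}
  \item\label{it:all}
  $f$ preserves $\PP_n(I)$.
  \item\label{it:rank}
  $f$ preserves $\PP_n^1(I)$, and $f^{(k)}\geq0$ on $I$ for
  $0\leq k\leq n-1$.
  \item\label{it:hankel}
  $\HH_n(f)\succeq0$, and $f^{(k)}\geq0$ on $I$ for $0\leq k\leq n-1$.
  \item\label{it:bounded}
  $\HH_n(f)\succeq0$, and $f^{(k)}$ is bounded near $0$ for
  $0\leq k\leq n-2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:one-derivative}
The equivalence of \ref{it:all}--\ref{it:hankel} is
\cite[Theorem~1.1]{BG}. Statement \ref{it:bounded} appears to be new. Its
boundedness requirement is empty for $n=1$. For $n\geq2$ it is enough to
check $k=n-2$, since the other cases follow by integration.
\end{remark}

The hard step is to pass from the pointwise condition $\HH_n(f)\succeq0$ to
an inequality for the values of $f$ at distant points. In \cite{BG} this step
is supplied by Karlin's criterion \cite[Chapter~2, Theorem~2.6]{Karlin},
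quoted from the theory of total positivity. The criterion needs positive
definite matrices, so a perturbation argument has to be added. Xie's later
treatment \cite[Lemma~3.8]{Xie} takes the same route. We replace both the
criterion and the perturbation by the formula
\begin{equation}\label{eq:identity}
  \det f[uu^\top]
  =\iint \MD\bigl(\HH_n(f;x_1y_1),\dots,\HH_n(f;x_ny_n)\bigr)
  \dd\nu_u(x)\dd\nu_u(y).
\end{equation}
Here $\nu_u$ is a positive measure independent of $f$, and $\MD$ is the mixed
discriminant, which is nonnegative on positive semidefinite matrices. The
reason for \eqref{eq:identity} is that $f[uu^\top]$ and $\HH_n(f;x)$ both have
rank one when $f$ is a monomial. The polarized form of \eqref{eq:identity}
then becomes the square of a classical formula for $\det[u_i^{\alpha_k}]$.

To reach matrices of higher rank we keep the plan of \cite{BG}, an induction
from $f'$ in dimension $n-1$ to $f$ in dimension $n$. We run it on
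\ref{it:bounded}, so no sign conditions have to be carried along, and the
passage from $f$ to $f'$ reduces to the tangent line inequality for a bounded
convex function. The two other theorems quoted in \cite{BG}, the
Horn--Loewner inequalities and the Khare--Tao extension principle, have short
known proofs, which we include. Theorem~\ref{thm:main} thus rests only on
calculus, the Weierstrass approximation theorem, the Schur product theorem and
elementary linear algebra.

We have not seen \eqref{eq:identity} elsewhere, but it has close relatives.
Expansions of $\det f[uu^\top]$ in squares of generalized Vandermonde
determinants are central to \cite{BGKP,KT}. Gross and Richards \cite{GR}
derived total positivity of kernels from Harish-Chandra's integral for such
determinants. Hein\"avaara \cite{Heinavaara} expressed Loewner and Kraus
matrices through integrals of Hankel matrices of derivatives. In a discrete
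setting, Grussler and Damm \cite{GD} used Schur polynomials to write the
minors of a Hankel matrix as nonnegative combinations of minors with
consecutive rows.

Section~\ref{sec:prelim} proves the two classical facts behind
\eqref{eq:identity}. Section~\ref{sec:rank-one} establishes the identity and
uses it to treat rank-one matrices and the passage to $f'$.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main} and of
its version for arbitrary functions. Section~\ref{sec:classical} applies
\ref{it:bounded} to sums of powers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed discriminants}

The \emph{mixed discriminant} (see, e.g., \cite{Bapat}) of $n\times n$
matrices $B_1,\dots,B_n$ is
\[
  \MD(B_1,\dots,B_n):=\frac1{n!}\sum_{\sigma,\tau\in S_n}
  \sgn(\sigma)\sgn(\tau)\prod_{k=1}^n(B_k)_{\sigma(k),\tau(k)}.
\]
It is linear in each argument. The Leibniz formula gives
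$\MD(B,\dots,B)=\det B$ and, for $b_1,\dots,b_n\in\R^n$,
\begin{equation}\label{eq:mixed-rank-one}
  \MD(b_1b_1^\top,\dots,b_nb_n^\top)
  =\frac1{n!}\bigl(\det[\,b_1\mid\dots\mid b_n\,]\bigr)^2.
\end{equation}
Every positive semidefinite matrix is a sum of matrices $bb^\top$, so
\begin{equation}\label{eq:mixed-positive}
  B_1,\dots,B_n\succeq0\quad\Longrightarrow\quad\MD(B_1,\dots,B_n)\geq0.
\end{equation}

\subsection{Generalized Vandermonde determinants}

For $\beta\in\R$ and $\alpha\in\R^n$, let
\[
  v_\beta:=(1,\beta,\dots,\beta^{n-1})^\top,\qquad
  V(\alpha):=\det[\,v_{\alpha_1}\mid\dots\mid v_{\alpha_n}\,]
  =\prod_{j<k}(\alpha_k-\alpha_j).
\]
The next lemma is the Gelfand--Tsetlin form of the
Harish-Chandra--Itzykson--Zuber formula. Khare and Tao \cite{KT} used such
formulas to estimate generalized Vandermonde determinants. The proof takes
one step of row reduction.

\begin{lemma}\label{lem:vandermonde}
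Given $0<u_1\leq\dots\leq u_n$, there is a finite measure $\nu_u\geq0$ on
$[u_1,u_n]^n$ such that, for all $\alpha\in\R^n$,
\[
  \det\bigl[u_i^{\alpha_k}\bigr]_{i,k=1}^n
  =V(\alpha)\int x_1^{\alpha_1}\cdots x_n^{\alpha_n}\dd\nu_u(x).
\]
\end{lemma}

\begin{proof}
For $n=1$, take the unit mass at $u_1$. For $n\geq2$, factor
$u_i^{\alpha_1}$ out of row $i$, which leaves a first column of ones.
Subtracting consecutive rows and expanding along that column gives
\[
  \det\bigl[u_i^{\alpha_k}\bigr]
  =(u_1\cdots u_n)^{\alpha_1}
  \det\biggl[(\alpha_k-\alpha_1)\int_{u_i}^{u_{i+1}}
  w_i^{\alpha_k-\alpha_1}\frac{\mathrm{d}w_i}{w_i}\biggr]_{i<n,\;k>1}.
\]
Put $Q:=\prod_{i<n}[u_i,u_{i+1}]$ and
$\xi(w):=u_1\cdots u_n/(w_1\cdots w_{n-1})$. By linearity in the rows and
columns, the right side equals
\[
  \prod_{k>1}(\alpha_k-\alpha_1)\int_Q\xi(w)^{\alpha_1}
  \det\bigl[w_i^{\alpha_k}\bigr]_{i<n,\;k>1}
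  \frac{\mathrm{d}w}{w_1\cdots w_{n-1}}.
\]
On $Q$ we have $u_1\leq w_1\leq\dots\leq w_{n-1}\leq u_n$ and
$u_1\leq\xi(w)\leq u_n$. By induction on $n$, the lemma therefore holds for
the measure defined recursively, on continuous functions $\varphi$, by
\[
  \int\varphi\dd\nu_u:=\int_Q\int\varphi\bigl(\xi(w),x'\bigr)\dd\nu_w(x')\,
  \frac{\mathrm{d}w}{w_1\cdots w_{n-1}}.
\]
Written out in full, this is an iterated integral of a continuous function
over a compact polytope, so it is well defined and finite.
\end{proof}

\section{Rank-one matrices and the Euler--Hankel condition}
\label{sec:rank-one}

\subsection{The determinant identity}

\begin{theorem}\label{thm:identity}
Let $0<u_1\leq\dots\leq u_n<\sqrt\rho$, and let $\nu_u$ be as in
Lemma~\ref{lem:vandermonde}. Then \eqref{eq:identity} holds for every
$f\in C^{2n-2}(I)$.
\end{theorem}

\begin{proof}
We show that, for all $f_1,\dots,f_n\in C^{2n-2}(I)$,
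\begin{multline}\label{eq:polarized}
  \MD\bigl(f_1[uu^\top],\dots,f_n[uu^\top]\bigr)\\
  =\iint\MD\bigl(\HH_n(f_1;x_1y_1),\dots,\HH_n(f_n;x_ny_n)\bigr)
  \dd\nu_u(x)\dd\nu_u(y).
\end{multline}
The theorem is the case $f_1=\dots=f_n=f$.

Let $K\subset I$ be a nondegenerate compact interval containing
$[u_1^2,u_n^2]$. Both sides of \eqref{eq:polarized} are continuous multilinear
forms on $C^{2n-2}(K)$. Polynomials are dense in this space: approximate the
top derivative uniformly and integrate. Hence we may assume that
$f_k(t)=t^{\alpha_k}$ for each $k$. With
$b_k:=(u_1^{\alpha_k},\dots,u_n^{\alpha_k})^\top$, and because
$\E f_k=\alpha_kf_k$, we then have
\[
  f_k[uu^\top]=b_kb_k^\top,\qquad
  \HH_n(f_k;t)=t^{\alpha_k}v_{\alpha_k}v_{\alpha_k}^\top.
\]
By \eqref{eq:mixed-rank-one}, the two sides of \eqref{eq:polarized} are
\[
  \frac1{n!}\Bigl(\det\bigl[u_i^{\alpha_k}\bigr]\Bigr)^2
  \qquad\text{and}\qquad
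  \frac1{n!}\Bigl(V(\alpha)\int x_1^{\alpha_1}\cdots x_n^{\alpha_n}
  \dd\nu_u(x)\Bigr)^2.
\]
They are equal by Lemma~\ref{lem:vandermonde}.
\end{proof}

The rank-one criterion \cite[Proposition~3.1]{BG} now follows. Its easy half
is the standard finite-difference argument, written as in
\cite[Lemma~3.8]{Xie}.

\begin{corollary}\label{cor:rank-one}
A function $f\in C^{2n-2}(I)$ preserves $\PP_n^1(I)$ if and only if
$\HH_n(f)\succeq0$.
\end{corollary}

\begin{proof}
Let $\HH_n(f)\succeq0$ and $R\in\PP_n^1(I)$. After reordering its indices, an
$m\times m$ principal submatrix of $f[R]$ has the form $f[uu^\top]$ with
$0<u_1\leq\dots\leq u_m<\sqrt\rho$. Since $\HH_m(f;x)$ is the leading block of
$\HH_n(f;x)$, Theorem~\ref{thm:identity} in dimension $m$ and
\eqref{eq:mixed-positive} give $\det f[uu^\top]\geq0$. All principal minors of
$f[R]$ are thus nonnegative, so $f[R]\succeq0$.

Now let $f$ preserve $\PP_n^1(I)$. Fix $x\in I$ and put $g(t):=f(xe^t)$, so
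that $g^{(k)}(0)=\E^kf(x)$. For small $h>0$, the matrix
$[xe^{(k+l)h}]_{k,l=0}^{n-1}$ lies in $\PP_n^1(I)$, and so
$G:=[g(kh+lh)]_{k,l=0}^{n-1}\succeq0$. The powers of the difference quotient
$\Delta g(t):=(g(t+h)-g(t))/h$ are
$\Delta^ig(t)=\sum_k c_{ik}\,g(t+kh)$, where
$c_{ik}:=(-1)^{i-k}\binom ik h^{-i}$. With $C:=[c_{ik}]_{i,k=0}^{n-1}$ we get
\[
  \bigl[\Delta^{i+j}g(0)\bigr]_{i,j=0}^{n-1}=CGC^\top\succeq0.
\]
The left side tends to $\HH_n(f;x)$ as $h\to0^+$.
\end{proof}

\subsection{Passing to the derivative}

The next statement is proved in \cite[Theorem~3.2]{BG} for $n\geq3$, under the
stronger hypothesis $f,f',f''\geq0$. The idea of using the lower right block
of $\HH_n$ comes from there. A bounded convex function is used in a similar
way, for increments of $f$, in the proof of \cite[Theorem~3.7]{Xie}.

\begin{proposition}\label{prop:descent}
Let $n\geq2$, and let $f\in C^{2n-2}(I)$ be bounded near $0$. If
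$\HH_n(f)\succeq0$, then $\HH_{n-1}(f')\succeq0$.
\end{proposition}

\begin{proof}
Deleting the first row and column of $\HH_n(f;x)$ leaves
$\HH_{n-1}(\E^2f;x)$. Hence $\E^2f$ preserves $\PP_{n-1}^1(I)$, by
Corollary~\ref{cor:rank-one}. For $R=uu^\top\in\PP_{n-1}^1(I)$ and
$z\in\R^{n-1}$, consider
\[
  q(t):=z^\top f[e^tR]\,z,\qquad t\leq0.
\]
This function is bounded, and $q''(t)=z^\top(\E^2f)[e^tR]\,z\geq0$. Letting
$t\to-\infty$ in the inequality $q(t)\geq q(0)+tq'(0)$ shows that
\[
  0\leq q'(0)=\sum_{i,j}(z_iu_i)(z_ju_j)f'(u_iu_j).
\]
As $z$ is arbitrary and no $u_i$ vanishes, $f'[R]\succeq0$. Now apply
Corollary~\ref{cor:rank-one} to $f'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Smooth functions}

The test matrices in the first implication below are those of Loewner and Horn
\cite{Horn}. Formula \eqref{eq:FH} is the device of FitzGerald and Horn
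\cite{FH}, which Khare and Tao turned into their extension principle
\cite[Theorem~3.5]{KT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{it:all}$\Rightarrow$\ref{it:rank}.
Only the signs need proof. Fix $x\in I$ and $0\leq k\leq n-1$. Since
$V(1,\dots,n)\neq0$, there is $z\in\R^n$ with
$\sum_{i=1}^n z_i\,i^l=\delta_{kl}$ for $0\leq l\leq n-1$. For small $t>0$,
the matrix $[x+t\,ij]_{i,j=1}^n$ lies in $\PP_n(I)$. Taylor's formula gives
\[
  0\leq\sum_{i,j}z_iz_jf(x+t\,ij)
  =\sum_{l=0}^k\frac{f^{(l)}(x)}{l!}\,t^l\Bigl(\sum_iz_i\,i^l\Bigr)^2+o(t^k)
  =\frac{f^{(k)}(x)}{k!}\,t^k+o(t^k).
\]
Hence $f^{(k)}(x)\geq0$.

\smallskip
\ref{it:rank}$\Rightarrow$\ref{it:hankel}.
This follows from Corollary~\ref{cor:rank-one}.

\smallskip
\ref{it:hankel}$\Rightarrow$\ref{it:bounded}.
For $k\leq n-2$, the function $f^{(k)}$ is nonnegative and nondecreasing, so
it is bounded near $0$.

\smallskip
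\ref{it:bounded}$\Rightarrow$\ref{it:all}.
We use induction on $n$. For $n=1$, both statements say that $f\geq0$. Let
$n\geq2$. By Proposition~\ref{prop:descent}, the function $f'\in C^{2n-4}(I)$
satisfies \ref{it:bounded} in dimension $n-1$, so it preserves
$\PP_{n-1}(I)$.

Let $A\in\PP_n(I)$ have last column $a$, and put $R:=aa^\top/a_{nn}$. The last
row and column of $A-R$ vanish, and the remaining block is the Schur
complement of $a_{nn}$ in $A$. Thus $A-R\succeq0$. The entries of $R$ satisfy
$0<a_{in}a_{jn}/a_{nn}\leq\sqrt{a_{ii}a_{jj}}<\rho$. Therefore
$R\in\PP_n^1(I)$, and $A_s:=(1-s)R+sA$ lies in $\PP_n(I)$ for $0\leq s\leq1$.
Integrating each entry along this segment yields
\begin{equation}\label{eq:FH}
  f[A]=f[R]+\int_0^1(A-R)\circ f'[A_s]\dd s.
\end{equation}
Here $f[R]\succeq0$ by Corollary~\ref{cor:rank-one}. The integrand has zero
last row and column. Its leading $(n-1)\times(n-1)$ block is the entrywise
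product of two positive semidefinite matrices, because $f'$ preserves
$\PP_{n-1}(I)$. By the Schur product theorem the integrand is positive
semidefinite, and hence so is $f[A]$.
\end{proof}

\subsection{Arbitrary functions}

For completeness we deduce the version without smoothness,
\cite[Theorem~4.1]{BG}. Nothing is new in this step: the continuity of
preservers is due to Vasudeva \cite{Vasudeva}, and the regularization is that
of \cite{BG}. Let $J:=(-\infty,\log\rho)$.

\begin{theorem}\label{thm:arbitrary}
Let $n\geq2$. A function $f:I\to\R$ preserves $\PP_n(I)$ if and only if it is
continuous and
\begin{equation}\label{eq:weak}
  (-1)^k\!\int_If\varphi^{(k)}\dd x\geq0,\qquad
  \biggl[(-1)^{i+j}\!\int_Jf(e^t)\psi^{(i+j)}(t)\dd t\biggr]_{i,j=0}^{n-1}
  \succeq0
\end{equation}
for $0\leq k\leq n-1$ and all nonnegative $\varphi\in C_c^\infty(I)$ and
$\psi\in C_c^\infty(J)$.
\end{theorem}

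\begin{proof}
A preserver $f$ of $\PP_n(I)$ also preserves $\PP_2(I)$, since a row and the
matching column may be duplicated. For $x\leq y$ in $I$, the matrices
\[
  \begin{bmatrix}y&x\\x&y\end{bmatrix}
  \qquad\text{and}\qquad
  \begin{bmatrix}x&\sqrt{xy}\\\sqrt{xy}&y\end{bmatrix}
\]
give $|f(x)|\leq f(y)$ and $f(\sqrt{xy})^2\leq f(x)f(y)$. By the first
inequality, $f$ is nonnegative and nondecreasing. In the second, take
$x=ce^{-h}$ and $y=ce^{3h}$ with $c\in I$, and let $h\to0^+$. This gives
$f(c+)^2\leq f(c-)f(c+)$, whence $f(c+)=f(c-)$. So preservers are continuous.

Now let $f$ be continuous. For $0<\varepsilon<1$, choose a smooth probability
density $\eta_\varepsilon$ with compact support in $(1-\varepsilon,1)$, and
put
\[
  f_\varepsilon(x):=\int_0^1f(sx)\eta_\varepsilon(s)\dd s
  =\frac1x\int_If(y)\eta_\varepsilon(y/x)\dd y.
\]
These functions are smooth on $I$ and tend to $f$ locally uniformly. Consider
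the two properties of preserving $\PP_n(I)$ and of satisfying \eqref{eq:weak}.
Each is a family of inequalities $\int f\dd\mu\geq0$, with $\mu$ a compactly
supported signed measure on $I$. Each passes from $f$ to $f(s\,\cdot)$ for
$0<s<1$: replace $A$ by $sA$, or replace $\varphi$ and $\psi$ by
$\varphi(\cdot/s)$ and $\psi(\cdot-\log s)$. By Fubini's theorem and passage to
the limit, each therefore holds for $f$ if and only if it holds for every
$f_\varepsilon$. For smooth functions the two properties agree, since
integration by parts turns \eqref{eq:weak} into statement \ref{it:hankel} of
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
By the last diagonal entry in \eqref{eq:weak}, the distributional derivative
of order $2n-4$ of $t\mapsto f(e^t)$ is a convex function, and hence is
continuous. So every preserver is in $C^{2n-4}(I)$, as noted in
\cite[Remark~4.2]{BG}.
\end{remark}

\section{Recovering the theorems on sums of powers}\label{sec:classical}

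For a sum of powers, the boundedness in \ref{it:bounded} can be read off from
the exponents. Let $n\geq2$ and
$\mathcal A_n:=\{0,1,2,\dots\}\cup[n-2,\infty)$.

\begin{corollary}\label{cor:powers}
Let $f(x)=\sum_{j=1}^Nc_jx^{\alpha_j}$, with distinct real exponents and
nonzero real coefficients. Then $f$ preserves $\PP_n(I)$ if and only if every
$\alpha_j$ lies in $\mathcal A_n$ and
\[
  \sum_{j=1}^Nc_jx^{\alpha_j}v_{\alpha_j}v_{\alpha_j}^\top\succeq0
  \qquad(x\in I).
\]
In particular, a polynomial that preserves $\PP_n^1(I)$ preserves $\PP_n(I)$.
\end{corollary}

\begin{proof}
The displayed matrix is $\HH_n(f;x)$. The terms of $f^{(n-2)}$ have distinct
exponents $\alpha_j-n+2$. Hence $f^{(n-2)}$ is bounded near $0$ exactly when
each power $x^{\alpha_j}$ with $\alpha_j<n-2$ is annihilated by $n-2$
differentiations, that is, when all $\alpha_j$ lie in $\mathcal A_n$. Apply
Theorem~\ref{thm:main} and Remark~\ref{rem:one-derivative}. The last assertion
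then follows from Corollary~\ref{cor:rank-one}.
\end{proof}

The case $f(x)=x^\alpha$ is the theorem of FitzGerald and Horn \cite{FH} for
matrices with positive entries. Taking $n-3<\alpha<n-2$ shows that the order
$n-2$ in \ref{it:bounded} cannot be lowered.

Finally, let $\rho<\infty$ and $f(x)=\sum_{j=1}^nc_jx^{\alpha_j}-cx^M$, where
$c,c_j>0$ and the exponents $\alpha_1<\dots<\alpha_n<M$ lie in
$\mathcal A_n$. Lagrange interpolation gives $v_M=\sum_j\ell_jv_{\alpha_j}$
with $\ell_j:=\prod_{k\neq j}(M-\alpha_k)/(\alpha_j-\alpha_k)$. Thus
$\HH_n(f;x)$ is congruent to
$\operatorname{diag}(c_jx^{\alpha_j})-cx^M\ell\ell^\top$, which is positive
semidefinite exactly when $c\sum_j\ell_j^2x^{M-\alpha_j}/c_j\leq1$. The sum
increases with $x$, so $f$ preserves $\PP_n(I)$ if and only if
\[
  c\sum_{j=1}^n\frac{\ell_j^2\,\rho^{M-\alpha_j}}{c_j}\leq1.
\]
This is the sharp threshold of \cite{BGKP,KT}. The computation is the first
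half of the proof of \cite[Theorem~5.2]{BG}. The second half of that proof,
which verifies the signs of the derivatives, is no longer needed.

\end{document}
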